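# A short maximum-principle proof of the secondary critical mass theorem for the Keller–Segel system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Winkler recently determined the mass at which the constant state of the radial parabolic–elliptic Keller–Segel system in a ball loses stability. Above that mass, every concentration-increasing perturbation blows up. We give a short elementary proof of their theorem. The new step is a maximum principle for the density perturbation minus a large multiple of its ball average. It replaces the Bernstein estimate, maximal regularity and interpolation in the original proof. We also obtain a stability estimate that is linear in the perturbation, and blow-up at the critical mass itself in every dimension $n\ge2$.

## 1. The theorem and its background

Let $n\ge 2$ and let $B_R\subset\mathbb R^n$ be the ball of radius $R$ centred at the origin. Let $u_0\in C(\overline B_R)$ be radial, with mass $m=\int_{B_R}u_0>0$, and put $\mu=m/|B_R|$. We consider

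$$
\begin{cases}
u_t=\Delta u-\nabla\cdot(u\nabla v),\qquad 0=\Delta v-\mu+u &\text{in } B_R,\\
\partial_\nu u=\partial_\nu v=0 &\text{on }\partial B_R,\\
u(\cdot,0)=u_0,
\end{cases}
\tag{KS}
$$

with the normalisation $\int_{B_R}v=0$. Throughout, $\|\cdot\|$ is the supremum norm in space.

We use the standard local theory (see [2, 4], and the Appendix for completeness). There is a unique maximal classical solution

$$u\in C(\overline B_R\times[0,T))\cap C^{2,1}(\overline B_R\times(0,T)),\qquad v\in C^{2,0}(\overline B_R\times(0,T)).$$

It is radial and conserves mass. If $T<\infty$, then $\limsup_{t\uparrow T}\|u(t)\|=\infty$.

Let $j$ be the first positive zero of the Bessel function $J_{n/2}$, and set

$$\lambda=\frac{j^2}{R^2},\qquad m_\star=\lambda|B_R|=|B_1|R^{n-2}j^2 .$$

Thus $m<m_\star$ if and only if $\mu<\lambda$.

**Theorem.**

**(i)** *Let $m<m_\star$ and $0<\alpha<\lambda-\mu$. There are $\varepsilon,C>0$, depending only on $n,R,m,\alpha$, such that $\|u_0-\mu\|\le\varepsilon$ implies $T=\infty$ and*

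$$\|u(t)-\mu\|\le Ce^{-\alpha t}\|u_0-\mu\|\qquad\text{for all }t\ge0 .$$

**(ii)** *Let $m\ge m_\star$, and suppose that*

$$\frac1{|B_r|}\int_{B_r}u_0\ge\mu\quad\text{for all }r\in(0,R),\qquad u_0\not\equiv\mu. \tag{1}$$

*Then $T<\infty$ and $\limsup_{t\uparrow T}\|u(t)\|=\infty$.*

This contains the main theorem of Wang and Winkler [10, Theorem 1.1]. They state (i) for some $\alpha>0$ with a bound $C(u_0)e^{-\alpha t}$, and (ii) for $m>m_\star$.

### Previous results

Winkler [12] proved that all nonnegative data satisfying (1) blow up when the mass is large, and that this fails when the mass is small. Wang and Winkler [10] identified the threshold as $m_\star$.

*Stability.* Most of the proof in [10] concerns part (i). It first obtains decay of the accumulated mass perturbation, using nonlinear barriers and a comparison principle for degenerate equations. To pass from there to decay of $u-\mu$, it uses in turn:

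- a Bernstein-type estimate [12, Lemma 4.1];
- elliptic $W^{2,p}$ estimates;
- parabolic maximal Sobolev regularity;
- an embedding theorem of Amann;
- a Gagliardo–Nirenberg inequality.

Another route to such results is linearisation, combined with smoothing and decay estimates for the linearised semigroup. Jiang [6] carries this out for the model with signal degradation. Choi and Seo [3, §1.2] note the planar radial threshold $\pi j^2$ on the basis of linearisation.

*Blow-up.* The shortest argument I know predates [10]. Souplet and Winkler [9, Proposition 3.4(i)] apply Kaplan's eigenfunction method [7] to the ball average of $u-\mu$. Their statement concerns radially nonincreasing data and an unspecified large mass. Their proof, however, works under (1), and it covers $m\ge m_\star$ for $n\ge3$ and $m>m_\star$ for $n=2$. The moment used in [10] is the same functional in a different variable.

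### What is new

The main contribution is the proof of (i). It consists of one application of the classical linear comparison principle and one computation at a maximum point. It uses none of the five tools listed above and no degenerate comparison principle. Beyond local existence, it needs no smoothing estimate of any kind. It also gives every decay rate below $\lambda-\mu$, with a bound proportional to $\|u_0-\mu\|$.

Part (ii) already had a short proof, and I keep the identity from [9]. The change is in the last step. A weighted Cauchy–Schwarz inequality treats all dimensions and all $m\ge m_\star$ at once. This adds the case $n=2$, $m=m_\star$, which neither [9] nor [10] covers.

## 2. The density and its ball average

Replacing $(u,v)$ by $(R^2u(Rx,R^2t),\,v(Rx,R^2t))$ multiplies both $\mu$ and $\lambda$ by $R^2$. We may therefore assume that $R=1$ and $\lambda=j^2$.

Regard radial functions as even functions of $r\in[-1,1]$, and write

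$$\Delta=\partial_r^2+\frac{n-1}r\partial_r,\qquad L=\Delta+\frac2r\partial_r=r^{-n-1}\partial_r\big(r^{n+1}\partial_r\big).$$

Thus $L$ is the radial Laplacian of $\mathbb R^{n+2}$. Following [1] and [9, §3], we average over balls:

$$p=u-\mu,\qquad h(r,t)=r^{-n}\int_0^r s^{n-1}p(s,t)\,ds=\int_0^1s^{n-1}p(rs,t)\,ds .$$

The last formula shows that $h$ is even in $r$, continuous for $t\ge0$, and $C^{2,1}$ for $t>0$. From the definition and conservation of mass,

$$p=nh+rh_r,\qquad \|h(t)\|\le\|p(t)\|,\qquad h(1,t)=0. \tag{2}$$

The second equation of (KS) gives $v_r=-rh$, so the first becomes

$$p_t=\Delta p+rhp_r+up,\qquad p_r(1,t)=0. \tag{3}$$

Integrating the first equation of (KS) over $B_r$ gives $r^nh_t=r^{n-1}(p_r+ruh)$. By (2) we have $p_r/r=Lh$, and hence

$$h_t=Lh+uh. \tag{4}$$

Finally, let $\psi(s)=\Gamma(\frac n2+1)(2/s)^{n/2}J_{n/2}(s)$. This is a smooth even function with $\psi(0)=1$, $\psi>0$ on $[0,j)$ and $\psi(j)=0$. Bessel's equation reads $L\psi=-\psi$, that is,

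$$-s^{n+1}\psi'(s)=\int_0^s\sigma^{n+1}\psi(\sigma)\,d\sigma .$$

So $\psi$ decreases on $[0,j]$. Using $\psi(\sigma)\ge\psi(s)$ in the integral, we then get

$$-\psi'(s)\ge\frac{s\,\psi(s)}{n+2}\qquad(0\le s\le j). \tag{5}$$

## 3. Proof of (i)

Equations (3) and (4) have the same potential $u$, but their Laplacians differ by $\frac2r\partial_r$. Wherever $|p|$ is much larger than $|h|$, (2) shows that $rh_r$ is close to $p$. The difference between the Laplacians therefore damps $p-Kh$, and the damping is strong when $K$ is large.

Choose $\eta\in(0,1]$ so small that $k:=\sqrt{\mu+\alpha+\eta}<j$, and put

$$A=\frac1{\psi(k)}\ge1,\qquad K=n+2\lambda,\qquad \delta=\|p(0)\| .$$

In Steps 1 and 2 we fix $\tau\in(0,T)$ and assume that $|p|\le\eta$ on $D=[0,1]\times[0,\tau]$. Then

$$u+\alpha\le k^2<\lambda\quad\text{and}\quad |h|\le1\qquad\text{on }D. \tag{6}$$

**Step 1: decay of the average.** The function $H=A\delta e^{-\alpha t}\psi(kr)\ge0$ satisfies

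$$H_t-LH-uH=(k^2-\alpha-u)H\ge0 .$$

Also $H\ge\delta\ge|h|$ at $t=0$, and $H\ge0=h$ at $r=1$. We regard (4) as a linear heat equation with bounded potential $u$ in the unit ball of $\mathbb R^{n+2}$. The classical comparison principle, applied to $h$ and $-h$, gives

$$|h|\le H\le A\delta e^{-\alpha t}\qquad\text{on }D. \tag{7}$$

**Step 2: decay of the density.** Let $q=p-Kh$. By (3) and (4),

$$q_t-\Delta q=uq+rhp_r-\frac{2K}{r}h_r . \tag{8}$$

We claim that

$$e^{\alpha t}|q|\le2KA\delta\qquad\text{on }D. \tag{9}$$

Suppose not, and let $(r,t)$ be a point where $e^{\alpha t}|q|$ attains its maximum over $D$. Then $t>0$, because $\|q(0)\|\le(1+K)\delta\le 2KA\delta$. At this point $|q|>2K|h|$ by (7), so (2) gives

$$q\,rh_r=q^2+(K-n)qh\ge\tfrac12q^2>0. \tag{10}$$

In particular $r\ne0$. Also $r\neq1$: otherwise $p_r=0$, so $qq_r=-Kqh_r<0$, and $|q|$ would be larger slightly to the left.

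Hence $0<r<1$, and maximality gives

$$q_r=0,\qquad q\,\Delta q\le0,\qquad q\,(q_t+\alpha q)\ge0 .$$

The first relation says that $p_r=Kh_r$. Inserting this into (8), and using (6) and (10), we obtain

$$
0\le q\,(q_t+\alpha q-\Delta q)
=(u+\alpha)q^2-K\Big(\frac2{r^2}-h\Big)\,q\,rh_r
\le\Big(\lambda-\frac K2\Big)q^2<0 .
$$

This contradiction proves (9). Since $p=q+Kh$, (7) and (9) give

$$\|p(t)\|\le C\delta e^{-\alpha t}\quad(0\le t\le\tau),\qquad C:=3KA. \tag{11}$$

**Step 3: continuation.** Let $\delta\le\varepsilon:=\eta/(2C)$, so that $\|p(0)\|<\eta$. If $\|p(t)\|$ reached $\eta$ at a first time $\tau<T$, then (11) would give $\|p(\tau)\|\le\eta/2$, which is impossible. Thus $\|p(t)\|<\eta$ on $[0,T)$. It follows that $T=\infty$ and that (11) holds for all $t\ge0$. ∎

## 4. Proof of (ii)

Let $\phi(r)=\psi(jr)$. Then $L\phi=-\lambda\phi$, $\phi(1)=0$, and $0<\phi\le1$ on $[0,1)$. As in [9], set

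$$Y(t)=\int_0^1h\,\phi\,r^{n+1}\,dr .$$

This function is continuous on $[0,T)$ and $C^1$ on $(0,T)$. Hypothesis (1) says that $h(\cdot,0)\ge0$ and $h(\cdot,0)\not\equiv0$, so $Y(0)>0$.

By (2) and (4),

$$h_t=Lh+\mu h+nh^2+\tfrac r2(h^2)_r .$$

Multiply by $\phi r^{n+1}$ and integrate by parts. The boundary terms vanish because $h(1,t)=\phi(1)=0$, and we get

$$Y'=(\mu-\lambda)Y+\frac12\int_0^1h^2\big[(n-2)\phi-r\phi'\big]r^{n+1}\,dr .$$

By (5) and $n\ge2$, the bracket is at least $\lambda r^2\phi/(n+2)$. By the Cauchy–Schwarz inequality,

$$Y^2\le\int_0^1\phi\, r^{n-1}dr\int_0^1h^2\phi\, r^{n+3}dr\le\frac1n\int_0^1h^2\phi\, r^{n+3}dr .$$

Since $\frac{n}{2(n+2)}\ge\frac14$, it follows that

$$Y'\ge(\mu-\lambda)Y+\frac\lambda4Y^2 .$$

As $\mu\ge\lambda$ and $Y(0)>0$, the function $Y$ stays positive and $(1/Y)'\le-\lambda/4$. Therefore

$$T\le\frac4{\lambda Y(0)}<\infty .$$

The continuation criterion gives $\limsup_{t\uparrow T}\|u(t)\|=\infty$. ∎

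**Remark.** For small $a>0$, the function $u_0=\mu+a\big(\frac n{n+2}R^2-|x|^2\big)$ is positive, has mass $m$, and satisfies (1). Hence some nonnegative datum satisfying (1) has a global bounded solution if $m<m_\star$, while all such data blow up if $m\ge m_\star$. This recovers [10, Corollary 1.2].

## Appendix: the standard local theory

The local theory is quoted without proof in [10]. It is usually stated for $u_0\ge0$, a hypothesis that [10, Theorem 1.1] does not list. Sections 2–4 do not use the sign of $u$, and we recall here why local existence does not need it either. Take $R=1$.

*Existence.* Let $X$ be the space of radial functions in $C(\overline B_1)$. The Neumann heat semigroup $S(t)$ is a strongly continuous contraction semigroup on $X$. It satisfies $\|\nabla S(t)f\|\le ct^{-1/2}\|f\|$ for $0<t\le1$ [11, Lemma 1.3].

Define $h$ from $p$ as in Section 2, and put $F(p)=h\,x\cdot\nabla p+(\mu+p)p$. For $\tau\le1$, consider the functions $p\in C([0,\tau];X)\cap C((0,\tau];C^1(\overline B_1))$ with finite norm

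$$\|p\|_\tau=\sup_{0<t\le\tau}\big(\|p(t)\|+\sqrt t\,\|\nabla p(t)\|\big).$$

On the ball of radius $M=1+(1+c)\|u_0-\mu\|$ we have

$$\|F(p(t))-F(\tilde p(t))\|\le C(M,\mu)\,t^{-1/2}\|p-\tilde p\|_\tau .$$

The map

$$p\mapsto S(t)(u_0-\mu)+\int_0^tS(t-s)F(p(s))\,ds$$

therefore has Lipschitz constant at most $C(M,\mu)(2+c\pi)\sqrt\tau$. Since $F(0)=0$, it is a contraction of this ball for some $\tau$ depending only on $M$ and $\mu$. Restarting yields a maximal solution and the continuation criterion.

Away from $t=0$, $F(p)$ is bounded. Linear parabolic regularity [8] makes $p$ and $\nabla p$, and hence $F(p)$, Hölder continuous there. Schauder theory then shows that $p$ is a $C^{2,1}$ solution of (3), with $u=\mu+p$.

Since $\nabla\cdot(hx)=p$, equation (3) reads $p_t=\nabla\cdot(\nabla p+uhx)$. Integration over $B_1$ gives $h_t(1,t)=u(1,t)h(1,t)$. As $h(1,0)=0$, we get $h(1,t)=0$. So mass is conserved, and $\nabla v=-hx$ defines a solution of (KS).

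*Uniqueness.* Let $(\tilde u,\tilde v)$ be another classical solution and put $w=u-\tilde u$. On compact time intervals, $\nabla v$ and $\tilde u$ are bounded. Also $\|\nabla(v-\tilde v)\|_{L^2}\le C\|w\|_{L^2}$ by Poincaré's inequality. Hence

$$\frac12\frac d{dt}\int w^2=-\int|\nabla w|^2+\int\big(w\nabla v+\tilde u\nabla(v-\tilde v)\big)\cdot\nabla w\le C\int w^2,$$

and Gronwall's lemma gives $w=0$.
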